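# Lifetime of a Matter-Wave Bright Soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a bright soliton lives in a waveguide with a weak expulsive axial potential. Starting from the three-dimensional Gross-Pitaevskii equation, with no ansatz and no adiabatic assumption, we prove that the soliton keeps its shape for an exponentially long time while atoms tunnel out of it. The loss rate and the lifetime are obtained with their exact prefactors, along the whole stable branch. The atom number stays nearly constant until a sharply defined time, at which all but an arbitrarily small fraction of the atoms are lost.

A self-bound wave creates the well that holds it. If an external force opens a tunnelling channel, each particle that escapes makes the well shallower and helps the next one out. Such a wave does not decay exponentially, and an energy diagram does not tell how long it survives.

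This is the situation of the bright solitons produced in lithium condensates by Khaykovich *et al.* [1]. Those authors used a two-parameter trial function to find a window of atom numbers between axial explosion and collapse. The window was refined variationally and numerically [2, 3]. Carr and Castin [2] predicted that even inside it the soliton evaporates by tunnelling, using a one-dimensional reduction, the WKB approximation and simulations. Later calculations of nonlinear tunnelling rest on semiclassical approximations, or assume that the condensate follows an instantaneous resonance state [4]. Rigorous results cover stability without the axial potential [5–7], well-posedness and scattering in quadratic potentials [8], and soliton motion in slowly varying potentials over times much shorter than a tunnelling time [9].

We prove the evaporation law for the full three-dimensional dynamics. To our knowledge, neither its prefactor nor the persistence of the three-dimensional soliton during evaporation has been established before. The closest mathematical work concerns self-similar blow-up, where an exponentially small flux also crosses an inverted parabola. Sharp asymptotics are known there for stationary profiles [10], and we borrow from that subject the strategy of combining a Lyapunov functional with a mass flux [11]. Our functional is a modulated energy in the spirit of [12]. Building it from the exact outgoing wave is what gives access to the prefactor.

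We use the oscillator units of the transverse trap, of frequency $\omega_\perp$ and length $a_\perp$, and set $\varepsilon=|\omega_z|/\omega_\perp$. For $N$ atoms of scattering length $a<0$, the equation is

$$
iu_t=Hu-|u|^2u,\qquad H=H_0-\tfrac12\varepsilon^2z^2,\qquad H_0=H_\perp-\tfrac12\partial_z^2, \tag{1}
$$

with mass $\|u\|^2=\int|u|^2=4\pi N|a|/a_\perp$. The operator $H_\perp=\frac12(-\partial_x^2-\partial_y^2+x^2+y^2)-1$ has spectrum $0,1,2,\dots$ and normalized ground state $\phi>0$.

Let $X$ be the space of functions even in $z$ with finite norm $\|u\|_X^2=\int|\nabla u|^2+(1+x^2+y^2)|u|^2$. Equation (1) is locally well posed for $u\in X$ with $zu\in L^2$. It conserves mass and energy, and the solution continues as long as these norms stay bounded [8]. An initial offset or velocity, such as the offset in [1], is restored exactly by the symmetry $u\mapsto e^{i(\dot z_0z-z_0\dot z_0/2)}u(x,y,z-z_0,t)$, where $\ddot z_0=\varepsilon^2z_0$.

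For $\varepsilon=0$, a soliton is a positive solution of $(H_0+\lambda)Q_\lambda=Q_\lambda^3$ in $X$. Write $\kappa=\sqrt{2\lambda}$ and $M(\lambda)=\|Q_\lambda\|^2$. For small $\lambda>0$ these solutions form a branch with three properties [7; see also 6]: the operator $H_0+\lambda-3Q_\lambda^2$ has exactly one negative eigenvalue, its kernel is spanned by $\partial_zQ_\lambda$, and $M'(\lambda)>0$. Let $(0,\lambda_*)$ be the maximal interval on which the branch continues with these properties. Numerically, the stable branch ends in collapse at $N|a|/a_\perp\simeq0.675$ [3]; we do not use this value.

The three properties and the positivity of $Q=Q_\lambda$ give the standard coercivity estimate [13]. For real $w_1,w_2\in X$,

$$
\langle w_1,(H_0+\lambda-3Q^2)w_1\rangle+\langle w_2,(H_0+\lambda-Q^2)w_2\rangle
\ge C^{-1}\|w_1+iw_2\|_X^2-C\langle Q,w_1\rangle^2-C\langle\partial_\lambda Q,w_2\rangle^2, \tag{2}
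$$

where $\langle f,g\rangle=\int\bar fg$. Define the tail amplitude, the loss rate and the lifetime by

$$
A(\lambda)=\frac1\kappa\int e^{\kappa z}\phi\,Q_\lambda^3,\qquad
\Gamma(\lambda)=2\kappa A^2e^{-\pi\lambda/\varepsilon},\qquad
T(\lambda)=\frac{\varepsilon M'(\lambda)}{2\pi\kappa A^2}\,e^{\pi\lambda/\varepsilon}. \tag{3}
$$

**Theorem.** *Fix $0<\lambda_1<\lambda_0<\lambda_*$, $\ 3/2<\alpha\le2$ and $K>0$. Put $\ell=\ln(1/\varepsilon)$ and $\nu=\varepsilon^{\alpha-3/2}\ell^{1/2}$. Let $\varepsilon$ be sufficiently small, and let $u(0)\in X$ satisfy*

$$
\|u(0)-Q_{\lambda_0}\|_X+\varepsilon\|z(u(0)-Q_{\lambda_0})\|\le K\varepsilon^\alpha. \tag{4}
$$

*Then there are a finite time $t_1$ and continuous functions $\lambda(t)$, $\theta(t)$, with $\lambda(t_1)=\lambda_1$, such that the solution exists on $[0,t_1]$ and, uniformly there,*

$$
\|e^{-i\theta(t)}u(t)-Q_{\lambda(t)}\|_{X(|z|<\ell^2)}=O(\varepsilon^\alpha), \tag{5}
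$$

$$
M(\lambda_0)-M(\lambda(t))=\big(1+O(\nu)\big)\int_0^t\Gamma(\lambda(t'))\,dt'+O(\varepsilon\nu), \tag{6}
$$

$$
e^{-\pi(\lambda_0-\lambda(t))/\varepsilon}=1-\frac{t}{T(\lambda_0)}+O(\nu). \tag{7}
$$

*In particular, $t_1=T(\lambda_0)\,(1+O(\nu))$ for every choice of $\lambda_1$.*

The difficulty is that the initial perturbation is exponentially larger than the tunnelling wave, and it must be controlled for an exponentially long time. The proof has eight steps.

Throughout, $\lambda$ lies in a fixed compact interval $J\subset(0,\lambda_*)$ whose interior contains $[\lambda_1,\lambda_0]$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $\varepsilon$, $t$ and $\lambda\in J$, and $\delta$ denotes small positive constants. We use two lengths,

$$
Z=\ell^2,\qquad R=\frac2\varepsilon\max_J\kappa .
$$

The first lies in the tail of the soliton and the second beyond the barrier. Both $e^{-\delta Z}$ and $\Gamma e^{CZ}$ are $O(\varepsilon^\infty)$, that is, smaller than every power of $\varepsilon$. Formulas for $z>0$ extend by parity.

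**First,** we describe the outgoing wave at energy $-\lambda$. Put $q=\kappa^2-\varepsilon^2z^2$ and, for $z>0$,

$$
\rho(z)=\int_0^\infty\exp\Big[\frac{\kappa^2}{\varepsilon}\arctan\tau-\varepsilon z^2\tau\Big]\frac{d\tau}{\sqrt{\tau+\tau^3}},\qquad
b=\frac{\sqrt{\pi\varepsilon}}\rho,\qquad c=-\frac{\rho'}{2\rho}. \tag{8}
$$

This is a Nicholson-type integral [14] for the density of the wave. The positive functions $b$ and $c$ are its velocity and its spatial decay rate.

Applying $\partial_z^3-4q\partial_z-2q'$ to the integrand gives $8\varepsilon^2z\,\partial_\tau\big(\sqrt{\tau+\tau^3}\exp[\cdots]\big)$, which integrates to zero. Hence $\frac12\rho\rho''-\frac14\rho'^2-q\rho^2$ is constant. Since $\rho\sim\sqrt{\pi/\varepsilon}/z$ at infinity, the constant is $\pi\varepsilon$. Therefore

$$
b'=2cb,\qquad c'=c^2-b^2-q. \tag{9}
$$

We need three groups of bounds:

$$
c=\kappa+O(\varepsilon),\qquad b=\kappa e^{2\kappa z-\pi\lambda/\varepsilon}(1+O(\varepsilon))\qquad(\tfrac12\le z\le3Z), \tag{10a}
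$$

$$
c\asymp1/z,\qquad b\asymp\varepsilon z,\qquad \rho^{(k)}=O(z^{-k}\rho)\qquad(z\ge R), \tag{10b}
$$

$$
c'\le c/z,\quad c\lesssim1,\quad b\lesssim\varepsilon z,\quad
|\partial_\lambda^kc|\lesssim\varepsilon^{-k}c,\quad|\partial_\lambda^kb|\lesssim\varepsilon^{-k}\min(b,c)\qquad(z\ge\tfrac12,\ k=1,2). \tag{10c}
$$

For (10a), substitute $\tau=\cot\varepsilon\xi$ in $\rho$ and $\rho'$. The range $\xi>Z^2$ is negligible. Expanding the trigonometric functions on the rest gives, with relative error $O(\varepsilon^2Z^4)$,

$$
\rho\simeq\sqrt\varepsilon\,e^{\pi\lambda/\varepsilon}\int_0^\infty e^{-\kappa^2\xi-z^2/\xi}\frac{d\xi}{\sqrt\xi}=\frac{\sqrt{\pi\varepsilon}}{\kappa}e^{\pi\lambda/\varepsilon-2\kappa z},
$$

and the differentiated formula for $\rho'$. For (10b), the exponent in (8) lies between $-\varepsilon z^2\tau$ and $-\frac34\varepsilon z^2\tau$.

For (10c), write $c=\varepsilon z\bar\tau$, where $\bar\tau$ is the mean of $\tau$ under the weight in (8). This mean decreases with $z$, so $c/z$ decreases. On $[\frac12,R]$ we have $c'\ge c^2-C$, so a value $c>\sqrt C$ would contradict $c(R)\lesssim\varepsilon$. Next, $\rho\gtrsim(\varepsilon z^2)^{-1/2}$ for $\varepsilon z^2\ge1$, and $\rho$ is exponentially large otherwise. This gives $b\lesssim\varepsilon z$. Each $\lambda$-derivative inserts the factor $2\varepsilon^{-1}\arctan\tau\lesssim\varepsilon^{-1}\min(1,\tau)$. Together with $b\bar\tau\lesssim c$, this gives the last two bounds.

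Multiply $b$ and $c$ by a fixed smooth nondecreasing function equal to $0$ for $z\le\frac12$ and to $1$ for $z\ge1$. Call the odd extensions $\beta$ and $\gamma$. Then $\beta'\ge0$, and the operator

$$
D=\partial_z+\gamma-i\beta
$$

annihilates the outgoing wave for $|z|\ge1$.

**Second,** we include the static deformation of the soliton. Let $V=-\frac12\varepsilon^2\min(z^2,9Z^2)$ and $H_V=H_0+V$. Since $\|V\|_\infty\to0$ and $\|VQ\|\lesssim\varepsilon^2$, the implicit function theorem gives a real solution of $(H_V+\lambda)P=P^3$ with $\|P-Q\|_X\lesssim\varepsilon^2$. Its $\lambda$-derivatives converge in $X$ to those of $Q$. With $\dot P=\partial_\lambda P$ and $L_\pm=H_V+\lambda-(2\pm1)P^2$,

$$
L_+P=-2P^3,\qquad L_+\dot P=-P,\qquad \mu:=\langle P,\dot P\rangle=\tfrac12M'(\lambda)+o(1). \tag{11}
$$

Estimate (2) persists for $P$ and $L_\pm$. Agmon's estimate [15] and elliptic regularity show that $P$ and $\dot P$ decay at any rate below $\kappa$, uniformly in $\varepsilon$, both pointwise and in the graph norm of $H_0$. We use the rate $5\kappa/6$.

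Put $s=P_z+\gamma P$. We claim the sharper bounds

$$
|P|+\|P(\cdot,z)\|_{L^2(\mathbb R^2)}\lesssim e^{-\kappa|z|}\quad(|z|\le Z),\qquad
\|e^{(\kappa+\delta)|z|}s\|_{H^1(|z|<Z)}\lesssim1, \tag{12}
$$

$$
2b(Z)\,\|P(\cdot,Z)\|^2_{L^2(\mathbb R^2)}=\Gamma\,(1+O(\varepsilon)). \tag{13}
$$

Write $P=p(z)\phi+P_\perp$, with $P_\perp$ transversally orthogonal to $\phi$. On that subspace $H_\perp\ge1$. Agmon's estimate therefore bounds $\cosh((\kappa+\delta)z)P_\perp$ in the graph norm of $H_0$ whenever $\kappa+\delta<\min(5\kappa/2,\sqrt{\kappa^2+2})$.

The function $p$ solves $(-\frac12\partial_z^2+\lambda+V)p=f$, where $f=\int\phi P^3dx\,dy=O(e^{-5\kappa|z|/2})$. By (9), $s_0=p'+cp$ satisfies

$$
s_0'=cs_0-b^2p-2f\qquad(1\le z\le3Z).
$$

Integrating backwards from $|s_0(3Z)|\lesssim e^{-5\kappa Z/2}$ gives $|s_0|+|s_0'|\lesssim e^{-5\kappa z/2}$ for $1\le z\le3Z/2$. Since $(\sqrt b\,p)'=\sqrt b\,s_0$, we also get $|p|\lesssim e^{-\kappa z}$ there. The local maximum estimate for $-\nabla^2|P|\le C|P|$ completes (12).

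For (13), use $\kappa p(Z)=\int e^{-\kappa|Z-z|}(f-Vp)\,dz$. After multiplication by $e^{\kappa Z}$, the term with $f$ is $\kappa A+O(\varepsilon^2)$ and the term with $V$ is $O(\varepsilon^2Z^3)$. Now apply (10a).

**Third,** we construct an energy that vanishes on outgoing atoms of energy $-\lambda$. For a function $f$ even in $z$, set

$$
n_f(z)=\int|f|^2dx\,dy,\qquad e_f(z)=\int\bar fH_\perp f\,dx\,dy,\qquad
\|f\|_\lambda^2=\int e_f\,dz+\|Df\|^2+\int_{|z|<1}|f|^2 .
$$

For $z\ge1$,

$$
(\sqrt{n_f})'+c\sqrt{n_f}\le\sqrt{n_{Df}}. \tag{14}
$$

Integrating and using (10) gives

$$
n_f\lesssim(1+|z|)\|f\|_\lambda^2,\qquad
\|f\|_{X(|z|<Z)}\lesssim\|f\|_\lambda,\qquad
\|f\|_{X(|z|<L)}\lesssim L^2\|f\|_\lambda\quad(L\ge1). \tag{15}
$$

The last bound controls all integrals that contain a factor $P$ or $\dot P$. If $f$ vanishes for $|z|\le1$, we also have the Hardy inequality $\|cf\|\lesssim\|Df\|$. To see this, multiply (14) by $\sqrt{n_f}/z$ and integrate, which gives $\|f/z\|\le2\|Df\|$. Then multiply (14) by $c\sqrt{n_f}$ and use $c'\le c/z$.

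The planar Gagliardo-Nirenberg inequalities give

$$
\int|f|^4dx\,dy\lesssim n_f(n_f+e_f),\qquad
\Big(\int|f|^6dx\,dy\Big)^{1/2}\lesssim\sqrt{n_f}\,(n_f+e_f). \tag{16}
$$

Define

$$
F_\lambda(u)=\langle u,(H+\lambda)u\rangle-\int\beta\,\mathrm{Im}(\bar uu_z)+\int\beta^2|u|^2-\frac12\int|u|^4 . \tag{17}
$$

After integration by parts, its quadratic part is

$$
B(u)=\int e_u\,dz+\tfrac12\|Du\|^2+\tfrac12\int(q+\beta^2+\gamma'-\gamma^2)|u|^2 .
$$

By (9), the last coefficient vanishes for $|z|\ge1$.

With $j=\mathrm{Im}\int\bar uu_z\,dx\,dy$, the local conservation laws of (1) are

$$
\partial_tn_u+\partial_zj=0,\qquad
\partial_tj+\partial_z\Big[\int\big(|u_z|^2-\tfrac12|u|^4\big)dx\,dy-\tfrac14\partial_z^2n_u\Big]=\varepsilon^2zn_u .
$$

They can be tested against $\beta^2$ and $\beta$, as in the usual virial identity, because $\beta$ has bounded derivatives. At fixed $\lambda$ this gives

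$$
\frac{dF_\lambda}{dt}=-\int\beta'|Du|^2+\int W|u|^2+\frac12\int\beta'|u|^4, \tag{18}
$$

where $W=\beta'(\beta^2+\gamma^2)-(\beta'\gamma)'+\frac14\beta'''-\varepsilon^2z\beta$. For $z\ge1$ we have $W=b(\frac12c''-cc'+2cb^2-\varepsilon^2z)$, which vanishes by the derivative of (9). For $|z|\le1$, $|W|\lesssim\Gamma$.

**Fourth,** we choose $\lambda(t)$ and show that this energy controls the distance to the soliton. Take smooth even cutoffs with $\chi^2+\tilde\chi^2=1$ and derivatives $O(1/Z)$, such that $\chi=1$ for $|z|\le Z/2$ and $\chi=0$ for $|z|\ge Z$. Then

$$
B(f)=B(\chi f)+B(\tilde\chi f)-\tfrac12\int(\chi'^2+\tilde\chi'^2)|f|^2. \tag{19}
$$

Let $d(\lambda)=\langle P,(H_V+\lambda)P\rangle-\frac12\int P^4$, so that $d'=\|P\|^2$. Put

$$
h=\chi(2\beta P_z+\beta'P),\qquad
\mathcal C_\lambda(u)=\mu^{-1}\mathrm{Im}\big(\langle h,u\rangle\langle u,\dot P\rangle\big),\qquad
G_\lambda=F_\lambda-d(\lambda)-\mathcal C_\lambda. \tag{20}
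$$

The correction $\mathcal C_\lambda$ and its first two $\lambda$-derivatives are $O(\varepsilon^\infty)$. It will cancel a term in (18) that we could not otherwise control over the lifetime.

Set

$$
\theta=\arg\langle\dot P,u\rangle,\qquad w=e^{-i\theta}u-P=w_1+iw_2,\qquad \eta=\|w\|_\lambda+\varepsilon^2 .
$$

Then $\langle\dot P,w_2\rangle=0$. Fix $\alpha'\in(3/2,\alpha)$. Until the seventh step we assume $\eta\le\varepsilon^{\alpha'}$, so that $\varepsilon^{-3}\ell\eta^2\to0$.

Let $S=\|D(\tilde\chi u)\|^2$, which is $O(\eta^2)$. Differentiate (19) in $\lambda$. Use the form (17) for $\chi u$, and use (10c) with the Hardy inequality for $\tilde\chi u$. This gives

$$
\partial_\lambda G_\lambda=\|\chi u\|^2-\|P\|^2+O(S/\varepsilon+\varepsilon^\infty),\qquad
\partial_\lambda^2G_\lambda=-2\mu+O(S/\varepsilon^2+\varepsilon^\infty)<-\mu. \tag{21}
$$

By (4), at $t=0$ the first derivative changes sign within $O(\varepsilon^\alpha)$ of $\lambda_0$, and $\eta\lesssim\varepsilon^\alpha$ there. Its zero is nondegenerate, so it continues as a continuous function $\lambda(t)$. From now on $\lambda=\lambda(t)$ and $G=G_{\lambda(t)}(u(t))$. Since $\lambda(t)$ is a local maximizer, $dG/dt$ equals the derivative at fixed $\lambda$. Equation (21) also gives

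$$
|\langle P,w_1\rangle|\lesssim\eta^2+S/\varepsilon. \tag{22}
$$

The escaped atoms need separate bookkeeping, because their total mass becomes of order one. Let $\zeta$ be an even cutoff that rises from $0$ at $|z|\le R$ to $1$ at $|z|\ge2R$, with $\zeta^{(k)}=O(\varepsilon^k)$. Define

$$
Y=\int\zeta n_u^2\,dz,\qquad n_\infty=\sup_{z\ge R}n_u,\qquad
\sigma=\sup_{R\le z\le2R}n_u+\frac1\varepsilon\int_{|z|>R}|Du|^2 .
$$

By (15), and by integrating $(n_u^{3/2})'\le3n_u\sqrt{n_{Du}}$ from $2R$,

$$
\sigma\lesssim\eta^2/\varepsilon,\qquad n_\infty\lesssim\sigma+(\varepsilon\sigma Y)^{1/3}. \tag{23}
$$

Mass conservation gives $Y\lesssim n_\infty$, and hence $n_\infty\lesssim\eta$.

Write $j=\beta n_u+\tilde\jmath$, where $|\tilde\jmath|\le\sqrt{n_un_{Du}}$. The continuity equation yields

$$
\frac{dY}{dt}=\int(\zeta'\beta-\zeta\beta')n_u^2\,dz+2\int(\zeta n_u)'\tilde\jmath\,dz .
$$

The terms with $\zeta'$ are $O(\sigma^2)$. For $z\ge R$ we have $\beta'\asymp\varepsilon$ and $|n_u'\tilde\jmath|\lesssim n_un_{Du}+c^2n_u^2$. The remaining error is thus $O(\varepsilon\sigma n_\infty+\varepsilon^2Y)$. By (23) and Young's inequality,

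$$
\frac{dY}{dt}\le-\delta\varepsilon Y+C\sigma^2. \tag{24}
$$

Now expand $F_\lambda(P+w)-d$. The constant and linear terms are $O(\varepsilon^\infty)$, by the equation for $P$ and its decay. Hence

$$
G=B(w)-\int P^2(3w_1^2+w_2^2)-\frac12\int|w|^4+O(\eta^3).
$$

Apply (19), then apply (2) to $\chi w$ and use (22). The quadratic terms are at least $\delta\|w\|_\lambda^2-o(\eta^2)$. By (15) and (16), the quartic term is $O(\varepsilon^{-3}\eta^4)$ on $|z|<2R$ and $O(Y+n_\infty\eta^2+\varepsilon^\infty)$ outside. Therefore, for a large fixed constant $K_1$,

$$
\mathcal L:=G+K_1(Y+\varepsilon^4)\gtrsim\eta^2+Y,\qquad \mathcal L(0)\lesssim\varepsilon^{2\alpha}. \tag{25}
$$

The initial bound uses $Y(0)\lesssim\varepsilon^{4\alpha}$, which follows from (4).

**Fifth,** we show what the negative term in (18) controls. Let $\Psi=P$ for $|z|\le Z$, and continue it beyond by $D\Psi=0$. Then $b|\Psi|^2$ does not depend on $z$ for $z\ge Z$. Put

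$$
v=e^{-i\theta}u-\Psi,\qquad \Delta=\int\beta'|Dv|^2,\qquad
\tilde\Delta=\varepsilon^{-2}\ell\Delta,\qquad E=\Delta+\Gamma\eta^2 .
$$

Thus $v=w$ for $|z|\le Z$, and $|Dv|=|Du|$ for $|z|>Z$. Since $\eta\ge\varepsilon^2$, any term $O(\varepsilon^\infty\Gamma)$ is also $O(\varepsilon^\infty E)$.

Inequality (14) says that $(\sqrt{bn_v})'\le\sqrt{bn_{Dv}}$. Using $b=b'/2c$ and the monotonicity of $c/z$, we obtain

$$
b\,n_v(z)\lesssim\Gamma\eta^2+\Delta\int_1^z\frac{dz'}{c(z')}\le\Gamma\eta^2+\frac{z\ln z}{c(z)}\,\Delta. \tag{26}
$$

In particular, $bn_w\lesssim zE$ on $[1,Z]$, and $\beta'n_v\lesssim\varepsilon^{-1}\ell E$ for $|z|\le2R$. By (10), $b'\gtrsim\varepsilon^2\Gamma e^{\kappa Z}$ for $z\ge Z/2$, so $\Gamma S=O(\varepsilon^\infty E)$. With (13) and (22), these bounds give

$$
\sigma\lesssim\Gamma+\tilde\Delta,\qquad \Gamma|\langle P,w_1\rangle|\lesssim\Gamma\eta^2+o(E). \tag{27}
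$$

Next, $\int_{|z|>Z/2}\beta'|\Psi|^4=O(\varepsilon^\infty\Gamma)$, by (12) and $\int_Z^\infty b'b^{-2}dz=1/b(Z)$. Also $\int_{|z|<2R}(n_v+e_v)\,dz\lesssim\varepsilon^{-2}\eta^2$ by (15), since $v-w$ is negligible there. Apply (16) to $v$ on $|z|<2R$, where it gives $O(\varepsilon^{-3}\ell\eta^2E)$, and to $u$ outside. We find

$$
I_4:=\int\beta'|v|^4\lesssim o(E)+\varepsilon Y+\varepsilon n_\infty\eta^2. \tag{28}
$$

**Sixth,** we compute $dG/dt$. All functionals are phase invariant, so we may take $\theta=0$ at the instant considered. Insert $u=\Psi+v$ in (18). The result is

$$
\frac{dF_\lambda}{dt}=-\Delta+\Lambda_0+\Lambda(w_1)+O(\Gamma\eta^2+I_4)+o(E), \tag{29}
$$

where

$$
\Lambda_0=\int\chi\big(-\beta's^2+WP^2+\tfrac12\beta'P^4\big),\qquad
\Lambda(f)=2\int\chi\big[-\beta's(f_z+\gamma f)+WPf+\beta'P^3f\big].
$$

To justify the error terms, note that $\int_{Z/2<|z|<Z}\beta's^2=O(\varepsilon^\infty\Gamma)$ by (12). So inserting $\chi$ costs $o(E)$, apart from terms bounded by $I_4$. Dropping $i\beta$ from $D$ on $|z|<Z$ costs $O(\Gamma^2e^{CZ})$. The remaining quadratic terms are $O(\Gamma\eta^2)$, because $|W|+\chi\beta'P^2\lesssim\Gamma$. The cubic term is bounded by the quadratic and quartic ones.

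The terms $\Lambda_0$ and $\Lambda(w_1)$ are too large to estimate directly, and we use an identity. Commuting $2\beta\partial_z+\beta'$ through the equation for $P$ gives, for $|z|<3Z$,

$$
L_+(2\beta P_z+\beta'P)=-2(\beta'P_z)_z-\tfrac12\beta'''P+2\varepsilon^2z\beta P-2\beta'P^3 .
$$

Integrating by parts in $\Lambda$ and using the definition of $W$, we obtain

$$
\Lambda(f)=-\langle L_+h,f\rangle+\langle r,f\rangle,\qquad
r=2\chi\beta'\beta^2P-\beta(2\chi's_z+\chi''s). \tag{30}
$$

By (12) and (26), $\langle r,P\rangle=O(\varepsilon^\infty\Gamma)$ and $\langle r,w_1\rangle=O(\varepsilon^\infty E)$.

Take $f=P$ in (30). The left side is $2\Lambda_0+\int\chi\beta'P^4$. On the right, (11) gives

$$
-\langle L_+h,P\rangle=2\langle h,P^3\rangle=\int\chi\beta'P^4-\int\chi'\beta P^4 .
$$

Hence $\Lambda_0=O(\varepsilon^\infty\Gamma)$.

The term $\Lambda(w_1)$ is cancelled by $\mathcal C_\lambda$. Equation (1) reads

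$$
\Phi:=u_t-i\lambda u=L_-w_2-iL_+w_1+i\mathcal N-i(H-H_V)u,\qquad |\mathcal N|\lesssim|P||w|^2+|w|^3,
$$

and phase invariance gives

$$
\mu\,\frac{d\mathcal C_\lambda}{dt}=\mathrm{Im}\big(\langle h,\Phi\rangle\langle u,\dot P\rangle+\langle h,u\rangle\langle\Phi,\dot P\rangle\big).
$$

For $z\ge1$ we have $h=2\chi bs$. Thus (12) and (26) imply

$$
|\langle h,P\rangle|\lesssim\Gamma,\qquad
|\langle h,w\rangle|+|\Lambda(w_1)|\lesssim\sqrt{\Gamma E},\qquad
|\langle h,\mathcal N\rangle|\lesssim\Gamma\eta^2+I_4 .
$$

For the last bound, the region $|z|<1$ contributes $O(\Gamma\eta^2)$ by Sobolev's inequality. On $1<z<Z$ we use $\|hP\|\lesssim\Gamma$ and

$$
\int b|s||w|^3\le\|\sqrt b\,s\|_{L^4}\,\|w\|_{L^4}\,\|\sqrt b\,|w|^2\|\lesssim\eta\sqrt{\Gamma I_4}.
$$

The factor $\langle u,\dot P\rangle=\mu+O(\eta)$ is real, and $\mathrm{Im}\langle h,\Phi\rangle=-\langle L_+h,w_1\rangle+\mathrm{Re}\langle h,\mathcal N\rangle$. By (11),

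$$
\langle\dot P,\Phi\rangle=\langle L_-\dot P,w_2\rangle+i\langle P,w_1\rangle+O(\eta^2).
$$

The first term here is real and $O(\eta)$. Its product with the real number $\langle h,P\rangle$ drops out of the imaginary part. Using (27) and (30), we conclude that

$$
\frac{d\mathcal C_\lambda}{dt}=\Lambda(w_1)+O\big(\eta\sqrt{\Gamma E}+\Gamma\eta^2+I_4\big)+o(E). \tag{31}
$$

Subtract (31) from (29), and use (28) and Young's inequality:

$$
\frac{dG}{dt}\le-\tfrac12\Delta+C(\Gamma+\varepsilon n_\infty)\eta^2+C\varepsilon Y .
$$

By (23) and (27), $\sigma^2\lesssim\Gamma^2+\varepsilon^{-3}\ell\eta^2\Delta$. Adding $K_1$ times (24), with $K_1$ large, therefore gives

$$
\frac{d\mathcal L}{dt}+\tfrac14\Delta\le C(\Gamma+\varepsilon n_\infty)\,\mathcal L. \tag{32}
$$

**Seventh,** we show that the coefficient in (32) has a bounded time integral. Work on any interval $[0,t]$ on which

$$
\lambda\in J,\qquad \eta\le\varepsilon^{\alpha'},\qquad \int_0^t\Delta\,dt'\le\varepsilon^{2\alpha'}. \tag{33}
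$$

Let $M_{\rm in}=\int(1-\zeta)|u|^2$. Its derivative is $-2\int_R^{2R}\zeta'(bn_u+\tilde\jmath)\,dz$. On $[R,2R]$, (13) gives $2bn_\Psi=\Gamma(1+O(\varepsilon))$, and (26) gives $bn_v\lesssim\Gamma\eta^2+\tilde\Delta$. The term with $\tilde\jmath$ is $O(\sqrt{\sigma\Delta})$. Hence

$$
\Big|\frac{dM_{\rm in}}{dt}+\Gamma\Big|\lesssim\varepsilon\Gamma+\sqrt{\Gamma\tilde\Delta}+\tilde\Delta. \tag{34}
$$

The mass $M_{\rm in}$ is bounded and $\int\tilde\Delta\,dt=o(\varepsilon)$. It follows that $\int\Gamma\,dt\lesssim1$. Then (27) gives $\int\sigma\,dt\lesssim1$, and (23) and (24) give $\int Y\,dt\lesssim1$.

To bound $n_\infty$, note that

$$
(i\partial_t-H)(\zeta u)=\zeta'u_z+\tfrac12\zeta''u-\zeta|u|^2u .
$$

In the norm of $L^1_zL^2_{x,y}$, the first two terms on the right are $O(\sqrt\sigma)$. By (16) and mass conservation, the third is $O(\sqrt Y+\eta^2\sqrt{n_\infty})$. By (4), $\zeta u(0)$ is bounded in this norm.

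The transverse propagator is unitary. By Mehler's formula, the axial kernel has modulus $k(t)=(\varepsilon/(2\pi\sinh\varepsilon t))^{1/2}$. Duhamel's formula thus gives

$$
\sqrt{n_\infty}\lesssim\sqrt\sigma+k+k*\big(\sqrt\sigma+\sqrt Y+\varepsilon^{2\alpha'}\sqrt{n_\infty}\big),
$$

where $*$ denotes convolution in time. We have $\int_0^\infty k\,dt\lesssim\varepsilon^{-1/2}$ and $\int_1^\infty k^2dt\lesssim\ell$. Use $n_\infty\lesssim1$ for times below $1$, and Young's convolution inequality afterwards:

$$
\varepsilon\int n_\infty\,dt\lesssim\varepsilon\ell+\int(\sigma+Y)\,dt+\varepsilon^{4\alpha'}\int n_\infty\,dt .
$$

The last term is absorbed on the left, so $\int(\Gamma+\varepsilon n_\infty)\,dt\lesssim1$. Gronwall's lemma, applied to (32) with (25), gives

$$
\eta(t)^2+\int_0^t\Delta\,dt'\lesssim\varepsilon^{2\alpha}. \tag{35}
$$

This strictly improves the last two conditions in (33).

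The solution cannot blow up in this regime. Its transverse energy is bounded, $\|u_z\|\lesssim1+\varepsilon\|zu\|$, and $\frac d{dt}\|zu\|\le\|u_z\|$. By continuity, (35) holds for as long as $\lambda(t)$ remains in $J$. With (15), this proves (5).

**Eighth,** we integrate the flux law. By (15), (22) and (35),

$$
M_{\rm in}=M(\lambda)+O(\varepsilon^{2\alpha-2})=M(\lambda)+O(\varepsilon\nu^2),\qquad \int\tilde\Delta\,dt\lesssim\varepsilon\nu^2 .
$$

The right side of (34) is $O(\nu\Gamma+\tilde\Delta/\nu)$, so integration proves (6).

Since $M'\asymp1$ on $J$, (6) shows that $\lambda\le\lambda_0+O(\varepsilon\nu)$. Thus $\lambda$ cannot leave $J$ at its upper end. For fixed $\varepsilon$, $\Gamma$ is bounded below on $J$, while $\int\Gamma\,dt\lesssim1$. Hence $\lambda$ reaches $\lambda_1$ at a finite first time $t_1$.

Introduce

$$
\xi=\frac{\pi(\lambda_0-\lambda(t))}{\varepsilon},\qquad
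\tau=\frac{\pi}{\varepsilon M'(\lambda_0)}\int_0^t\Gamma\,dt'.
$$

The variable $\tau$ increases strictly with $t$. Equation (6) gives $\xi=\tau+O(\nu(1+\tau)+\varepsilon\tau^2)$ and $\delta\tau-1\le\xi\lesssim1+\tau$. Consequently $|e^{-\xi}-e^{-\tau}|\lesssim\nu e^{-\delta\tau/2}$. By (3),

$$
\frac{1}{T(\lambda_0)}\frac{dt}{d\tau}=\frac{\Gamma(\lambda_0)}{\Gamma(\lambda)}=e^{-\xi}\big(1+O(\varepsilon|\xi|)\big)=e^{-\tau}+O(\nu e^{-\delta\tau/2}).
$$

Integration gives $t/T(\lambda_0)=1-e^{-\xi}+O(\nu)$, which is (7). At $t=t_1$ the left side of (7) is exponentially small, so $t_1=T(\lambda_0)(1+O(\nu))$. This completes the proof. ∎

The theorem describes an abrupt end. Write $T=T(\lambda_0)$. For $t\le(1-\delta)T$,

$$
\lambda(t)=\lambda_0+\frac\varepsilon\pi\ln\Big(1-\frac tT\Big)+O(\varepsilon\nu),
$$

so only a fraction $O(\varepsilon)$ of the atoms has left. The times at which 1% and 99% of the atoms have been lost are both $T(1+O(\nu))$. The inverse of the initial loss rate per atom, $M/\Gamma$, overestimates the lifetime by a factor of order $1/\varepsilon$.

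The prefactor depends only on the soliton of the guide without axial potential. As an illustration, the quasi-one-dimensional profile $\sqrt{2\pi}\,\kappa\,\phi\,\mathrm{sech}\,\kappa z$, with $\kappa=N|a|/a_\perp$, has $M=4\pi\kappa$ and $A^2=8\pi\kappa^2$. For this profile, (3) becomes

$$
\frac\Gamma M=8\lambda\,e^{-\pi\lambda/\varepsilon},\qquad T=\frac{\varepsilon}{16\pi\lambda^2}\,e^{\pi\lambda/\varepsilon}.
$$

The theorem itself uses the exact three-dimensional profile. This matters because any fixed error in $\lambda$ at a given atom number, whether from a trial function or a dimensional reduction, changes $T$ by an exponential factor.

Finally, the result is asymptotic in $\varepsilon$ and its constants are not explicit, so it gives no error bar at the value $\varepsilon\simeq0.1$ of [1]. It concerns the mean-field equation without three-body loss, and data that are even about the moving centre. Natural extensions are to remove this symmetry and to let $\lambda_0$ approach $\lambda_*$ as $\varepsilon\to0$. The latter would identify the longest-lived stable soliton that a given guide can carry.
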